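\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[margin=1in]{geometry}

\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Landau-Ginzburg Limit of an Evaporating Critical Condensate:
Self-Similar Attractor and Universal Temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
\noindent
{\small
In the quantum portrait of Dvali and Gomez a black hole is a leaking condensate
of $N$ bosons that stays at a quantum critical point. We take the standard
prototype of this picture, attractive bosons on a ring with all their modes, and
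derive its Landau-Ginzburg limit from the many-body dynamics over the whole
macroscopic evaporation. Starting from the ground state of $N_0$ particles, the
order parameter acquires a classical quartic Gibbs distribution at the
temperature $\frac13(1-N/N_0)\,\hbar/R$, where $R=\sqrt N L_P$. The coefficient
depends neither on the emission statistics nor on the shape of the interaction.
The depletion is of order $\sqrt N$, with a half-Gaussian law and an exact
amplitude. The state of a young condensate is therefore not self-similar, but
every translation invariant state of bounded energy flows to one self-similar
attractor. The leakage law is an input; the rest is proved.}
\end{abstract}

\thispagestyle{empty}
\clearpage

Dvali and Gomez have proposed \cite{portrait} that a black hole is a Bose
condensate of soft gravitons, which slowly loses its constituents and adjusts its
size so as to remain at critical coupling. Up to numerical factors, the occupation
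number $N$ and the Planck length $L_P$ fix all of its scales:
\begin{itemize}
\item Radius $R=\sqrt N L_P$
\item Coupling $\alpha=1/N$
\item Energy of one quantum $\hbar/R$
\item Time between two emissions $R$
\end{itemize}
In \cite{LG} they wrote a Landau-Ginzburg Lagrangian for the variable $N$, chosen
to reproduce the leakage law $\dot N=-1/R$. They observed that this law is
self-similar, with $R\propto(t_*-t)^{1/3}$, where $t_*$ is the lifetime. In
\cite{critical} they supplied a microscopic prototype, the attractive Bose gas at
its quantum phase transition.

The Lagrangian of \cite{LG} describes how many particles are left, but not the
state they are in. This note answers two questions about that state. Which
Landau-Ginzburg theory does the many-body dynamics produce during the
evaporation? Is the state self-similar, as the leakage law suggests?

Parts of the picture are known. The critical ground state on a ring has a gap of
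order $N^{-1/3}$ and a depletion of order $N^{1/3}$
\cite{Kanamoto,critical,Flassig,Panchenko}. A depletion $\sqrt N$ was suggested in
\cite{critical} for a cold self-tuned condensate, by neglecting back reaction in
the Bogoliubov formula. Foit and Wintergerst \cite{Foit} found self-similar
evaporation in a related model, with a Gaussian ansatz for the mean field. In cold
atom physics, losses are known to give the Bogoliubov modes a temperature
\cite{Dziarmaga,Grisins,Bouchoule}. Those calculations are linearized, and so
cannot treat a mode whose frequency vanishes. The closest precedent is the open
Dicke model. There Dalla Torre et al.\ \cite{DallaTorre} showed by Keldysh methods
that damping makes the critical mode a classical nonlinear oscillator with an
effective temperature, and the resulting $\sqrt N$ fluctuations have been studied
since \cite{Li,Jorge}. That is a driven steady state at fixed $N$. Our system has
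no drive, it loses a finite fraction of its particles, and its infinitely many
interacting modes must be controlled for a time of order $NR$. To our knowledge
its state has not been determined before, even heuristically.

\medskip

We now set up the model. While $N$ particles are present we measure energy in
units of $\hbar/R$ and time in units of $R$. For bosons on a ring, with modes
$e^{ik\varphi}$, the Hamiltonian is
\begin{equation}
H_N=\sum_k k^2a_k^\dagger a_k+\frac{1}{2(N-1)}\sum_{k\neq0}v_k\sum_{l,m}
a^\dagger_{l+k}a^\dagger_{m-k}a_la_m\,.
\label{H}
\end{equation}
Here $v_k=v_{-k}$ is any bounded real sequence with
\begin{equation}
v_{\pm1}=-\tfrac12\,,\qquad v_k\geq-\tfrac12\,.
\label{v}
\end{equation}
The Bogoliubov frequencies are $\omega_k=|k|\sqrt{k^2+2v_k}$. The modes $k=\pm1$
are thus exactly critical, and we call them soft. The modes $|k|\ge2$ are called
hard. The choice $v_k\equiv-\frac12$ is, up to a constant, the contact interaction
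of \cite{critical} on a ring, with $\alpha(N-1)=1$.

An emission removes one particle, irrespective of its state. The radius and the
coupling then take their new values, the state being unchanged as a function of
the angles, and the system evolves until the next emission:
\begin{equation}
\rho_{N-1}=\mathbb E\left[e^{-i\tau H_{N-1}}\,(\Tr_1\rho_N)\,e^{i\tau H_{N-1}}\right],
\qquad \Tr_1\rho=\frac1N\sum_ka_k\rho\,a_k^\dagger\,.
\label{step}
\end{equation}
The waiting time $\tau\ge0$ has any fixed distribution with mean $\bar\tau>0$ and
finite variance. It may vanish with positive probability, so particles may leave
in groups. On average $\dot N=-1/(\bar\tau R)$, which is the leakage law of
\cite{portrait,LG}.

The order parameter is the amplitude of the critical density wave. As in
\cite{LNSS}, we label states by their occupations of the modes $k\neq0$, and
denote the total of these by $\cN$. This is the depletion. Put $\eps=N^{-1/4}$ and
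define canonical pairs $X,P\in\mathbb R^2$ by
\begin{equation}
a_{\pm1}=\tfrac12\left[(X_1\mp iX_2)+i(P_1\mp iP_2)\right],\qquad
x=\eps X\,,\qquad p=P\,.
\end{equation}
To leading order the density is proportional to
$1+2\eps(x_1\cos\varphi+x_2\sin\varphi)$. Since $[x_i,p_j]=i\eps\delta_{ij}$, the
parameter $\eps$ acts as Planck's constant. Let $\Op$ denote Weyl quantization in
$(x,p)$, and let $w_N(f)=\Tr\rho_N\Op f$ be the Wigner distribution of the order
parameter. We coarse-grain it by averaging over $M$ consecutive emissions,
\begin{equation}
\bar w_N=\frac1M\sum_{n=N-M+1}^{N}w_n\,,\qquad N^{1/4}\ll M\ll N\,.
\label{window}
\end{equation}
The Landau-Ginzburg energy and angular momentum are, with $x^4=|x|^4$,
\begin{equation}
h=\frac{p^2}{2}+\frac{\kappa}{4}\,x^4\,,\qquad
\kappa=\frac{7+8v_2}{8+4v_2}\geq\frac12\,,\qquad \ell=x_1p_2-x_2p_1\,.
\label{h}
\end{equation}

\medskip
\noindent{\bf Theorem.} {\it Let the evaporation (\ref{step}) start from a
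translation invariant state $\rho_{N_0}$, and let $N\to\infty$ with
$N/N_0\to\nu\in[0,1]$. If $\nu>0$, assume that $\rho_{N_0}$ is a ground state. If
$\nu=0$, assume only that $\Tr\rho_{N_0}H_{N_0}$ stays bounded. Then for every
$f\in C_c^\infty(\mathbb R^4)$
\begin{equation}
\bar w_N(f)\;\longrightarrow\;\frac1Z\int f\,e^{-h/T}\,d^2x\,d^2p\,,\qquad
T=\frac{1-\nu}{3}\,,
\label{gibbs}
\end{equation}
where $Z$ normalizes the measure and $T=0$ means the point mass at the origin.
For functions of $h$ and $\ell$ the average (\ref{window}) is not needed. With the
same average, $y=\cN/\sqrt N$ converges in distribution to the law proportional to
$e^{-\kappa y^2/T}dy$ on $y\ge0$, and
\begin{equation}
\frac{\av{\cN}}{\sqrt N}\;\longrightarrow\;\sqrt{\frac{1-\nu}{3\pi\kappa}}\,.
\label{depletion}
\end{equation}}

\medskip

To prove this we must take the large-$N$ limit with some care. The soft mode
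oscillates in a time $\eps^{-1}$, while the evaporation takes a time $\eps^{-4}$.
Couplings to the hard modes as small as $1/N$ could therefore change the answer.
We shall expand the Hamiltonian, bound the state at all times, construct
observables that are conserved to better than $1/N$, compute the effect of an
emission on them, and solve the resulting equation. Throughout, $c$ and $C$ are
positive constants independent of $N$ and $N_0$, and $N$ is large.

\medskip

We start with {\it the expansion of the Hamiltonian}. With
$\eta_j=\sqrt{(N-\cN-j)_+}$ and all indices nonzero, (\ref{H}) reads
\begin{align}
H_N={}&\sum k^2a_k^\dagger a_k+\frac{\eta_0^2}{N-1}\sum v_ka_k^\dagger a_k
+\frac{1}{2(N-1)}\Big(\sum v_ka_k^\dagger a_{-k}^\dagger\,\eta_0\eta_1+{\rm h.c.}\Big)
\nonumber\\
&+\frac1{N-1}\Big(\sum v_ka^\dagger_{l+k}a^\dagger_{-k}a_l\,\eta_0+{\rm h.c.}\Big)
+\frac1{2(N-1)}\sum v_ka^\dagger_{l+k}a^\dagger_{m-k}a_la_m\,.
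\label{Hexc}
\end{align}
This formula makes sense on the whole Fock space and preserves the physical
subspace $\cN\le N$. Split the depletion into its soft and hard parts,
\begin{equation}
\cN=\cN_1+\cN_>\,,\qquad \cN_1=\frac{x^2}{2\eps^2}+\frac{p^2}2-1\,,
\label{split}
\end{equation}
and put $\cK=\sum_{|k|\ge2}k^2a_k^\dagger a_k$ and $Q=\cK+1$. All the infinite
sums in (\ref{Hexc}) are controlled by the following two bounds, which follow from
the Cauchy-Schwarz inequality and $\sum l^{-2}<\infty$:
\begin{align}
\sum_q\Big(\sum_{|l|\ge2}\|a_la_{q-l}\Psi\|\Big)^2&\le C\av{\Psi,\cK\cN\Psi}\,,
\label{b1}\\
\sum_{|l|,|q-l|\ge2}|\av{a_la_{q-l}\Phi,\Psi}|&\le
C\,\|\cK^{1/2}\Phi\|\,\|(\cN_>+1)^{1/2}\Psi\|\,.
\label{b2}
\end{align}

Expanding the square roots gives a formal Weyl symbol
$H=\sum_{j\ge0}\eps^jH^{(j)}(x,p)$. Each $H^{(j)}$ is a polynomial whose
coefficients act on the hard modes. No negative power of $\eps$ occurs, because
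$v_1=-\frac12$ cancels the term $x^2/\eps^2$, and momentum conservation forbids a
cubic term with three soft indices. With $\phi=x_1-ix_2$,
\begin{align}
H^{(0)}={}&\frac{p^2-1}{2}+\Big(\frac14+\frac{v_2}{16}\Big)x^4
+\frac{v_2-1}{4}\Big[\phi^2(a_2^\dagger+a_{-2})+{\rm h.c.}\Big]\nonumber\\
&+\sum_{|k|\ge2}\Big[(k^2+v_k)a_k^\dagger a_k+\frac{v_k}2(a_k^\dagger
a_{-k}^\dagger+{\rm h.c.})\Big].
\end{align}
The term $x^4/4$ comes from the factor $1-\cN/N$ in the soft quadratic terms, and
$v_2x^4/16$ comes from the last sum in (\ref{Hexc}). Let $W(x)$ be the unitary that
displaces $a_2$ by $\zeta=\frac{1-v_2}{8(2+v_2)}\phi^2$ and $a_{-2}$ by
$\bar\zeta$. Completing the square lowers the energy by
$\frac{(1-v_2)^2}{16(2+v_2)}x^4$. This produces the value of $\kappa$ in
(\ref{h}), and
\begin{equation}
H^{(0)}=h+e_0+A(x)\,,\qquad
A(x)=W(x)A(0)W(x)^\dagger=\sum_{|k|\ge2}\omega_k\,b_k^\dagger b_k\,.
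\label{H0}
\end{equation}
Here $e_0=-\frac12+\frac12\sum_{|k|\ge2}(\omega_k-k^2-v_k)$ is finite, and up to
the displacement $a_k=\cosh\vartheta_k\,b_k-\sinh\vartheta_k\,b_{-k}^\dagger$ with
$\vartheta_k=O(k^{-2})$. The hard modes remain stable if $k^2$ is replaced by
$k^2/2$. Hence
\begin{equation}
c\,\cK-C(1+x^4)\le A(x)\le C(Q+x^4)\,.
\label{Abound}
\end{equation}
The spectrum of $A(x)$ is discrete and does not depend on $x$.

\medskip

Next we obtain {\it a bound on the state that holds at all times}. The energy per
particle $\av{H_N}/N$ is the expectation value of a two-body operator that does not
depend on $N$. It is therefore conserved both by the Hamiltonian evolution and by
$\Tr_1$, which gives the exact relation
\begin{equation}
\Tr\rho_NH_N=\frac{N}{N_0}\,\Tr\rho_{N_0}H_{N_0}\,.
\label{energy}
\end{equation}
The pure condensate has zero energy, so the right side is bounded above in both
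cases of the theorem. We claim that on the physical subspace
\begin{equation}
H_N\ge c\,\cM-C\,,\qquad \cM=Q+p^2+\cN^2/N\,.
\label{coercive}
\end{equation}

Consider first states with $\cN\le\delta N$, where $1/N\le\delta\le1$. On them
each factor $X$ or $P$ is bounded by $C\sqrt{\delta N}$. Thus
$\av{P^4}\le C\delta N\av{P^2}$ and $\av{\cN^2}/N\le C\av{x^4+p^2+Q}$. By
(\ref{H0}), (\ref{Abound}) and $A\ge0$, the inequality (\ref{coercive}) holds for
$\Op H^{(0)}$, with constants independent of $\delta$. The difference
$H_N-\Op H^{(0)}$ consists of three kinds of terms.
\begin{itemize}
\item Soft quartic terms, and cubic terms with one hard index, which contain at
least one $P$. Moving that $P$ to the left bounds them by
$C\sqrt\delta\,\|P\Psi\|\,\|\cM^{1/2}\Psi\|$. The commutators give at most
$C\sqrt\delta\av{\cM}$.
\item The remaining corrections from the $\eta_j$ and from $N-1\neq N$. The soft
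quadratic terms carry factors $1-\cN_1/N-\cN_>/N+O(1/N)$, whose last two parts
contribute at most $C\delta\av{\cN_>+1}$. The other terms of $H^{(0)}$ are bounded
by $C\av{\cM}$ and get relative corrections $O(\delta)$.
\item Cubic terms with at least two hard indices, and quartic terms with at least
one. By (\ref{b1}) and (\ref{b2}) these are bounded by $C\sqrt\delta\av{Q}$ and by
$C\delta\av{\cK}+C\av{\delta\cK}^{1/2}\av{\cN_1^2/N}^{1/2}$ respectively.
\end{itemize}
The total is at most $C\sqrt\delta\av{\cM}$. We fix $\delta$ small enough for
(\ref{coercive}) to hold on these states.

For states with $\cN\ge\delta N/2$ we use the Hartree energy $\mathcal E(u)$ of a
normalized wave function $u$. Let $n_k$ be the Fourier coefficients of $n=|u|^2$,
and let $U$ be the primitive of $n-1$ with zero mean. Integrate with
$d\varphi/2\pi$. Since $\int U^2n=\int U^2$, the conditions (\ref{v}) give
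\begin{equation}
\mathcal E(u)\ge\int|u'|^2-\frac14\sum_{k\ne0}|n_k|^2
=\int\Big|u'+\frac12Uu\Big|^2+\frac14\sum_{k\ne0}\Big(1-\frac1{k^2}\Big)|n_k|^2\ge0\,.
\end{equation}
Equality requires $n=1+r\cos(\varphi-\varphi_0)$ and $n'=-Un$. This forces $r=0$,
so constants are the only minimizers.

The pair interaction is form bounded by the kinetic energy with arbitrarily small
relative bound, again by Cauchy-Schwarz. So $H_N\ge\frac12\cK-CN$. We can now argue
as in \cite{LNR}. In any sequence of states with $\limsup\av{H_N}/N\le0$ the
kinetic energy per particle is bounded, so the reduced density matrices converge
in trace norm along a subsequence. By the quantum de Finetti theorem the limit is
a mixture of product states. By lower semicontinuity its mean Hartree energy is at
most zero. It is therefore the pure condensate, and $\av{\cN}/N\to0$. It follows
that $H_N\ge cN$ on states with $\cN\ge\delta N/2$. Together with
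$H_N\ge\frac12\cK-CN$ this gives (\ref{coercive}) on those states.

To join the two regions, take smooth functions of $\cN/\delta N$ with
$f_1^2+f_2^2=1$, one supported in each. The errors in the identity
$H_N=\sum_if_iH_Nf_i+\frac12\sum_i[f_i,[f_i,H_N]]$, and in the same identity for
$p^2$, are at most $CN^{-2}(\cK+N)$ by (\ref{b1}) and (\ref{b2}). This proves
(\ref{coercive}). With (\ref{energy}) it shows that at every moment of the
evaporation
\begin{equation}
\av{\cK+p^2+x^4+\cN^2/N}\le C\,.
\label{apriori}
\end{equation}

\medskip

We turn to {\it the almost conserved observables}. The method is space-adiabatic
perturbation theory \cite{PST}, adapted here to an interaction that is only a
quadratic form. We use three standard facts about the Weyl calculus
\cite{Zworski,PST}. Operators compose by the Moyal product $\star$. A smooth
compactly supported symbol $S$ with values in bounded operators satisfies
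$\|\Op S\|\le\sup\|S\|+O(\eps)$. Limit points of Wigner distributions are positive
measures, which in our case have mass one and $\int h\le C$ by (\ref{apriori}).

Let $\cS_\pm$ be the spaces of hard-mode vectors with
$\|Q^{\pm1/2}(\cN_>+1)^j\psi\|<\infty$ for all $j$. By (\ref{b1}) and (\ref{b2})
the coefficients of each $H^{(j)}$ map $\cS_+$ continuously into $\cS_-$. Call a
family of vectors $\Phi_\eps$ tempered if
$Q^{1/2}(1+\cN_>+x^2+p^2)^j\Phi_\eps$ is bounded for every $j$. On such a family
all powers of $\eps^2\cN$ are bounded. Also $\cN/N=\eps^2(\eps^2\cN)$, and the
Taylor remainder of order $j$ of $\sqrt{(1-u)_+}$ is $O(u^j)$ for all $u\geq 0$.
Therefore, for every $m$,
\begin{equation}
\Big\|Q^{-1/2}\Big(H_N-\sum_{j<m}\eps^j\,\Op H^{(j)}\Big)\Phi_\eps\Big\|=O(\eps^m)\,.
\label{remainder}
\end{equation}
Let $\mathcal C$ be the finite sums of symbols $|\psi\rangle\langle\psi'|$ with
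$\psi,\psi'\in C_c^\infty(\mathbb R^4;\cS_+)$. For $S\in\mathcal C$, both $\Op S$
and its adjoint map unit vectors to tempered families. By (\ref{apriori}) and
(\ref{remainder}), the time derivative of $\av{\Op S}$ is then given to any order
in $\eps$ by the formal commutator $i[H,S]_\star$.

Fix an eigenvalue $E$ of $A(0)$. Its eigenvectors lie in $\cS_+$, and the reduced
resolvent at $E$ maps $\cS_-$ continuously into $\cS_+$. To see this, let $\psi$ be
in the form domain and $g=\min(\cN_>+1,r)^j$, and use
\begin{equation}
{\rm Re}\av{g^2\psi,A(0)\psi}=\av{g\psi,A(0)g\psi}+\tfrac12\av{\psi,[g,[g,A(0)]]\psi}\,.
\end{equation}
By (\ref{b2}) the last term is at most $C\|Q^{1/2}(\cN_>+1)^{-1}g\psi\|^2$ in
absolute value. This and $\|g\psi\|^2$ are small compared with
$\|Q^{1/2}g\psi\|^2$ on the sectors with large $\cN_>$. So (\ref{Abound}) gives
$\|Q^{1/2}g\psi\|\le C\|Q^{-1/2}g(A(0)-E)\psi\|+C\|Q^{1/2}\psi\|$, uniformly in
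$r$, and we let $r\to\infty$. The same holds for $A(x)$, smoothly in $x$, because
$W(x)$ displaces only two modes and so acts smoothly on $\cS_\pm$.

Let $J_0$ be the restriction of $W(x)$ to this finite-dimensional eigenspace, and
let $\Pi_E=J_0J_0^\dagger$. We look for formal series $J=\sum\eps^jJ_j$ and
$K=\sum\eps^jK_j$, the latter made of matrices, with
\begin{equation}
H\star J=J\star K\,,\qquad K_0=h+e_0+E\,,\qquad J_0^\dagger J_j=0\quad(j\ge1)\,.
\end{equation}
At order $j$ the equation reads $(A(x)-E)J_j-J_0K_j=R_j$, where $R_j$ is made of
lower orders and has values in $\cS_-$. Its unique solution is
$K_j=-J_0^\dagger R_j$ and $J_j=(A(x)-E)^{-1}(1-\Pi_E)R_j$, and $J_j$ has values in
$\cS_+$. From $(J^\dagger\star J)\star K=K^\dagger\star(J^\dagger\star J)$ we see
that $J^\sharp=(J^\dagger\star J)^{-1}\star J^\dagger$ satisfies
$J^\sharp\star H=K\star J^\sharp$. Hence for any matrix symbol $Y$
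\begin{equation}
[H,\,J\star Y\star J^\sharp]_\star=J\star[K,Y]_\star\star J^\sharp\,.
\label{intertwine}
\end{equation}

We use two choices of $Y$. For an arbitrary $f\in C_c^\infty(\mathbb R^4)$ we take
$Y=f$, so that $i[K,Y]_\star=\eps\{f,h\}+O(\eps^2)$. For $f=F(h,\ell)$ with
$F\in C_c^\infty(\mathbb R^2)$ we can make the commutator vanish. The recursion is
covariant under rotations of the ring, so $K$ commutes with their generator
$\hat\ell=\ell+\eps L_E$, where $L_E$ is the hard momentum on the eigenspace.
Following the usual formula for a function of a symbol \cite{Gracia}, put
\begin{equation}
Y=\sum_{i,j}\frac{\partial_1^i\partial_2^jF(\lambda)}{i!\,j!}\,
(K-e_0-E-\lambda_1)^{\star i}\star(\hat\ell-\lambda_2)^{\star j}\,
\Big|_{\lambda=(h,\ell)}=f+O(\eps)\,.
\end{equation}
The $(i,j)$ term is $O(\eps^{(i+j)/2})$, so each order is a finite sum with compact
support. For polynomial $F$ this is a $\star$-polynomial in $K$ and $\hat\ell$, and
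$[K,Y]_\star=0$. Each order of $[K,Y]_\star$ at a given point involves only
finitely many derivatives of $F$ at one point. It therefore vanishes for every $F$.

Now introduce a cutoff $\Lambda$ and the operator $B(x)=(1-A(x)/\Lambda)_+$. Form
$\sum_{E<\Lambda}(1-E/\Lambda)\,J\star Y\star J^\sharp$, drop the terms of order
$\eps^6$ and higher, and call its quantization $O_N$. Its coefficients are in
$\mathcal C$, and its leading symbol is $fB$. By (\ref{intertwine}), between
emissions
\begin{align}
\frac{d}{dt}\av{O_N}&=\eps\,\av{\Op(\{f,h\}B)}+O(\eps^2)&&\mbox{for the first choice,}
\label{fast}\\
\frac{d}{dt}\av{O_N}&=O(\eps^6)=O(N^{-3/2})&&\mbox{for the second choice.}
\label{slow}
\end{align}
The constants depend on $\Lambda$, which we always send to infinity after $N$. No
assumption on resonances among the hard modes has been made.

\medskip

We can now compute {\it the effect of one emission}. With $u=\cN/N$, the map
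$\Tr_1$ acts on an observable $O=\Op S$, $S\in\mathcal C$, as
\begin{align}
O\;\mapsto\;&\sqrt{(1-u)_+}\;O\,\sqrt{(1-u)_+}+\frac1N\sum_{k\ne0}a_k^\dagger Oa_k
\nonumber\\
&=O+\frac1N\Big(\sum_{k\neq0}a_k^\dagger Oa_k-\frac12(\cN O+O\cN)\Big)
-\frac18[u,[u,O]]+O(\eps^6)\,.
\label{emission}
\end{align}
By (\ref{split}) each commutator with $u$ gives a factor $\eps^3$, so the double
commutator is also $O(\eps^6)$. The soft part of the large bracket acts on Weyl
symbols exactly as
$\frac14(\eps^2\Delta_x+\Delta_p)-\frac12(x\cdot\partial_x+p\cdot\partial_p)$. We
call its hard part $\mathcal L_>$. The change of $N$ multiplies $\eps$ by
$1+\frac1{4N}+O(N^{-2})$, which adds $\frac14x\cdot\partial_x$. Altogether
\begin{gather}
\Tr\,(\Tr_1\rho_N)\,O_{N-1}-\Tr\rho_NO_N
=\frac1N\Tr\rho_N\Op\big((\cD+\mathcal L_>)(fB)\big)+O(\eps/N)\,,
\label{onestep}\\
\cD=\frac14\Delta_p-\frac12\,p\cdot\partial_p-\frac14\,x\cdot\partial_x\,.
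\end{gather}

The hard modes drop out when $\Lambda\to\infty$. Since $b_k$ lowers $A$ by
$\omega_k$, and $\min(1,\omega_k/\Lambda)^2\le\omega_k/\Lambda$, we have
\begin{equation}
\|[b_k,B]\psi\|^2\le\frac{\omega_k}{\Lambda}\av{b_k^\dagger b_k}\,,\qquad
\|[b_k^\dagger,B]\psi\|^2\le\frac{\omega_k}{\Lambda}\av{b_k^\dagger b_k+1}\,.
\end{equation}
As $\sum\omega_k\sinh^2\vartheta_k$ converges, this gives
$\sum_k\|[a_k,B]\psi\|^2\le C\av{A+1}/\Lambda$. Now
$\mathcal L_>B=\frac12\sum(a_k^\dagger[B,a_k]+{\rm h.c.})$. The derivative
$x\cdot\partial_xB$ is the commutator of $B$ with a linear combination of
$a_{\pm2}$ and $a_{\pm2}^\dagger$. Finally $0\le1-B\le A/\Lambda$. So for $x$ in a
compact set all three operators are bounded, as forms, by $C\Lambda^{-1/2}Q$. By
(\ref{apriori}) we may replace $B$ by $1$ and omit $\mathcal L_>$, with an error
$O(\Lambda^{-1/2})$ in each expectation value.

Add (\ref{slow}) and (\ref{onestep}) over many emissions. If $n_2\to\infty$ and
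$n_1/n_2\geq1$ stays bounded, then
\begin{equation}
w_{n_2}(f)-w_{n_1}(f)-\sum_{n=n_2+1}^{n_1}\frac1n\,w_n(\cD f)\;\longrightarrow\;0\,,
\qquad f=F(h,\ell)\,.
\label{discrete}
\end{equation}
For a general $f$ we use (\ref{fast}) instead. Applied also to $\{f,h\}$, it shows
that one step of (\ref{step}) changes $\av{O_n}$ by
$\bar\tau\eps\,\Tr\rho_n\Op(\{f,h\}B)+O(\eps^2)$. Here the variance of $\tau$
enters. The total change over $M$ steps is bounded, and $M\eps\to\infty$.
Therefore
\begin{equation}
\bar w_N(\{f,h\})\;\longrightarrow\;0\,.
\label{invariant}
\end{equation}

\medskip

These two relations give {\it the Landau-Ginzburg equation}. Introduce the
logarithmic time $s=\ln(N/n)$, which starts at $s_0=\ln\nu\geq-\infty$. By
(\ref{discrete}) the distribution of $(h,\ell)$ is asymptotically equicontinuous in
$s$. We pass to a subsequence along which it converges, locally uniformly in $s$,
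to a weakly continuous family of probability measures.

Any limit point of the averages $\bar w_n$ near time $s$ has this distribution of
$(h,\ell)$. It is invariant under the flow of $h$ by (\ref{invariant}). It is
invariant under rotations because (\ref{step}) preserves translation invariance.
Each level set of $(h,\ell)$ is a single compact orbit of these two commuting
flows, and carries only one invariant probability measure. The limit point is
therefore unique, and we call it $\mu_s$. Grouping the sum in (\ref{discrete}) into
windows gives $\frac{d}{ds}\mu_s(f)=\mu_s(\cD f)$.

Denote the average over an orbit by a bar. Since $x\cdot p$ is bounded on each
orbit, $\overline{p^2}=\kappa\overline{x^4}=\frac43h$. For $f=F(h,\ell)$ this gives
$\overline{x\cdot\partial_xf}=\overline{p\cdot\partial_pf}$. We arrive at
\begin{equation}
\frac{d}{ds}\,\mu_s(f)=\mu_s\Big(\frac14\Delta_pf-\frac34\,p\cdot\partial_pf\Big)\,,
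\qquad f=F(h,\ell)\,.
\label{LGeq}
\end{equation}
This is the Landau-Ginzburg limit of the evaporating condensate. It is the
orbit-averaged Kramers equation \cite{Kramers} for a particle in the potential
$\kappa x^4/4$, with momentum diffusion $\frac14$ and friction $\frac34$. The ratio
of these two numbers is the temperature $\frac13$.

We still need the initial value when $\nu>0$. The product of the vacuum of $A(0)$
with a Gaussian in $x$ of width $\sqrt\eps$ is tempered. By (\ref{remainder}) its
energy is $e_0+O(\eps)$, and its component with $\cN>N$ is smaller than any power
of $\eps$. So the ground state energy obeys $-C\le E_N\le e_0+O(\eps)$. If $f$ is
supported away from the origin, the functions $g=f/(h+e_0+E-E_N)$ are bounded with
all their derivatives. In a ground state
\begin{equation}
0=\av{(H_N-E_N)\,\Op(g\Pi_E)}=\av{\Op(f\Pi_E)}+O(\eps)\,.
\end{equation}
Summing over $E$ with the weights of $B$ and removing the cutoff, we find that
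$\mu_{s_0}$ is the point mass at the origin.

\medskip

It remains to find {\it the solution}, beginning with the energy. On functions of
$h$ the averaged generator is $\frac h3\partial_h^2+(\frac12-h)\partial_h$, which
is Feller's square-root diffusion \cite{Feller}. The Laplace transform
$\Phi(s,\beta)=\mu_s(e^{-\beta h})$ obeys
$\partial_s\Phi=-\frac\beta2\Phi-(\beta+\frac{\beta^2}3)\partial_\beta\Phi$.
Integrating along characteristics from a time $s_1$ gives
\begin{equation}
\Phi(s,\beta)=(1+\beta T_1)^{-3/2}\,
\Phi\Big(s_1,\frac{\beta e^{s_1-s}}{1+\beta T_1}\Big)\,,\qquad
T_1=\frac{1-e^{s_1-s}}{3}\,.
\label{laplace}
\end{equation}
If $\nu>0$, take $s_1=s_0$, and the last factor equals one. If $\nu=0$, let
$s_1\to-\infty$, and it tends to one because $\mu_{s_1}(h)\le C$. In both cases the
law of $h$ is proportional to $h^{1/2}e^{-h/T(s)}dh$, with
$T(s)=\frac13(1-\nu e^{-s})$. This is the energy distribution of the Gibbs measure.

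The other invariant is $\xi=\ell/h^{3/4}$, which ranges over an interval
$[-\xi_*,\xi_*]$. The Liouville measure projects to a constant times
$h^{1/2}\Theta(\xi)\,dh\,d\xi$, where $\Theta$ is the radial period at $h=1$. So we
must show that $\xi$ is independent of $h$ and has density proportional to
$\Theta$. The drift in $\cD$ generates the scaling that leaves $\xi$ fixed. Using
$\overline{p^2}=\frac43h$, one finds
$\overline{\partial_ph\cdot\partial_p\xi}=0$ and
\begin{gather}
\overline{\cD[\chi(h)G(\xi)]}=\Big[\frac h3\chi''+\Big(\frac12-h\Big)\chi'\Big]G
+\frac{\chi}{h}\,\mathcal AG\,,
\label{separate}\\
\mathcal A=D(\xi)\,\partial_\xi^2-\frac5{16}\,\xi\,\partial_\xi\,,\qquad
D=\frac14\,\overline{x^2}\,\big|_{h=1}-\frac3{16}\,\xi^2\,.
\end{gather}

At $h=1$ the variable $r=x^2$ obeys $\dot r^2=4(2r-\frac\kappa2r^3-\xi^2)$. Both
$\Theta$ and $\Theta\,\overline{x^2}$ are contour integrals around the two
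non-negative roots of this cubic, which stay away from its negative root. Hence
$\Theta>0$ and $D$ are analytic on the closed interval. At the endpoints the orbit
is a circle, $x^2p^2=\ell^2$, and $D=0$. The operator in (\ref{LGeq}) is symmetric
with respect to $e^{-3h}d^2x\,d^2p$, so $\mathcal A$ is symmetric with respect to
$\Theta\,d\xi$. This means $(\Theta D)'=-\frac5{16}\xi\Theta$. Thus $D$ is positive
inside the interval and has simple zeros at its ends.

So $\mathcal A$ is a Sturm-Liouville operator of Legendre type. Its Green function
has at most logarithmic singularities at the endpoints. It has a complete
orthogonal system of eigenfunctions $G_0=1,G_1,\dots$, analytic on the closed
interval, with eigenvalues $-\lambda_j<0$ for $j\geq1$. The expansion of any smooth
function in the $G_j$ converges uniformly.

Fix $j\ge1$, let $b>0$ solve $b(b+\frac12)=3\lambda_j$, and put
$I_i(s)=\mu_s(h^{b+i}G_j)$ for $i=0,1,\dots$. The known law of $h$ lets us remove
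cutoffs at $h=0$ and $h=\infty$ for $s>s_0$, and it gives
$|I_i|\le C_iT(s)^{b+i}$. By (\ref{separate}),
\begin{equation}
\frac{dI_i}{ds}=-(b+i)I_i+\Big[\frac13(b+i)\Big(b+i+\frac12\Big)-\lambda_j\Big]I_{i-1}\,,
\end{equation}
and the square bracket vanishes for $i=0$. If $\nu>0$, then $I_i\to0$ as
$s\to s_0$. If $\nu=0$, then $I_i$ is bounded as $s\to-\infty$. In either case
induction on $i$ gives $I_i\equiv0$. A signed measure with an exponential tail is
determined by its moments, so $\mu_s(\chi(h)G_j)=0$ for all bounded $\chi$ and all
$j\ge1$. This is the required independence.

Thus $\mu_s$ is the Gibbs measure at temperature $T(s)$. The limit is the same for
every subsequence, and $s=0$ gives (\ref{gibbs}). Finally, by (\ref{split}),
$\cN/\sqrt N-x^2/2=\eps^2(p^2/2-1+\cN_>)$. The resolvent identity and
(\ref{apriori}) show that the Stieltjes transforms of the laws of $\cN/\sqrt N$ and
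$x^2/2$ differ by $O(\eps)$. Under the Gibbs measure, $y=x^2/2$ has density
proportional to $e^{-\kappa y^2/T}$. The means converge because
$\av{\cN^2}\le CN$. This gives (\ref{depletion}) and completes the proof.

\medskip

We can now return to self-similarity. Restoring units, and taking the contact
interaction, for which $\kappa=\frac12$, a condensate born in its ground state has
\begin{equation}
T=\frac{\hbar}{3R}\Big(1-\frac{N}{N_0}\Big)\,,\qquad
\av{\cN}\simeq\sqrt{\frac{2}{3\pi}\,N\Big(1-\frac N{N_0}\Big)}\,.
\label{physical}
\end{equation}
The leakage law depends on $N$ alone, but the state does not. Two condensates with
the same $N$ and different $N_0$ have different temperatures, and the difference
survives the large-$N$ limit. That an old black hole should differ from a young one
of equal mass was argued in \cite{memory} on the basis of the memory burden. Here
such a difference arises from the loss of particles alone, without any stored
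information, and it is given in closed form.

Self-similarity holds in the regime $1\ll N\ll N_0$. There the theorem gives one
and the same state of the order parameter for all admissible initial states. The
mean remaining lifetime is $t_*-t\simeq\frac23\bar\tau L_PN^{3/2}$, so that
\begin{equation}
\av{\cN}\simeq\frac{1}{\sqrt{3\pi\kappa}}\,\frac{R}{L_P}\propto(t_*-t)^{1/3}\,,\qquad
T\simeq\frac{\hbar}{3R}\propto(t_*-t)^{-1/3}\,.
\end{equation}
The density contrast is of order $N^{-1/4}\propto(t_*-t)^{-1/6}$. The scaling law
of \cite{LG} thus extends from the single number $N$ to the full distribution of
the order parameter. By (\ref{physical}), the correction to it is
$N/N_0=(1-t/t_*)^{2/3}$.

The number $\frac13$ in the temperature is a nonlinear effect. In the linearized
theory a mode subject to losses approaches the occupation $\sinh^2\vartheta_k$. Its
energy, and hence its classical temperature, tends to $\frac14$ as the critical
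point is approached. At the critical point the quartic potential changes this to
$\frac13$. The $\sqrt N$ depletion also has a different origin from the one
suggested in \cite{critical}. It is thermal, and by the case $\nu=1$ of the theorem
it is absent in the ground state. Comparing $T$ with the ground state gap suggests
that it sets in after about $N_0^{2/3}$ emissions, but the theorem does not resolve
that early stage.

These are statements about the prototype, not about general relativity. The
emission rate, the indifference of the emission to the state of the particle, and
the tuning to criticality are assumptions of (\ref{step}). The temperature is that
of the order parameter, in units of the lowest kinetic energy on the ring. We make
no claim about the spectrum of the emitted particles, or about the relation to
Choptuik scaling proposed in \cite{LG}.

In summary, a critical condensate that leaks as the quantum portrait prescribes
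has an exact Landau-Ginzburg limit, equation (\ref{LGeq}), which follows from its
many-body Hamiltonian. The condensate does not evaporate through a sequence of
ground states. Its order parameter heats up, records the age of the condensate, and
approaches a self-similar Gibbs state at the temperature $\hbar/3R$.

\end{document}
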